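# The Pohožaev identity for finite-energy solutions of mixed fractional $p$-Laplace equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perera and Sportelli proved a Pohožaev identity for finite-energy solutions of $(-\Delta)^{s_1}_{p_1}u+(-\Delta)^{s_2}_{p_2}u=\lambda|x|^{-b}|u|^{q-2}u$ in $\mathbb R^N$ when $2b>\max\{q,2\}$. This condition forces $b>1$ and $s_2>1/2$, and they asked whether it can be removed. We remove it whenever $s_2\ge \frac12-\frac1{p_2}$. This includes the unweighted case, and we deduce nonexistence at both critical Sobolev exponents. The result follows from a local identity for arbitrary finite sums of fractional $p$-Laplacians. That identity allows unbounded solutions and Hölder nonlinearities, and it covers the endpoint $s=\frac12-\frac1p$, which was not known even for one operator. We also prove the multiplicity and eigenvalue results of Perera and Sportelli for all parameters.

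## 1. Introduction

Let $0<s_i<1<p_i<\infty$ for $i=1,\dots,n$. Write $\delta u(x,y)=u(x)-u(y)$ and $d\mu_i=|x-y|^{-N-s_ip_i}dx\,dy$, and set
$$[u]_i^{p_i}=\iint|\delta u|^{p_i}d\mu_i,\qquad I(u)=\sum_i\frac{[u]_i^{p_i}}{p_i},\qquad \langle\mathcal Au,v\rangle=\sum_i\iint|\delta u|^{p_i-2}\delta u\,\delta v\,d\mu_i .$$
Thus $\mathcal A=\sum_i(-\Delta)^{s_i}_{p_i}$. When $s_ip_i<N$, put $p_i^*=Np_i/(N-s_ip_i)$.

Perera and Sportelli [PS] take $n=2$ and
$$s_1<s_2,\qquad p_2<p_1,\qquad s_1p_1<s_2p_2<N<\alpha:=\frac{(s_2-s_1)p_1p_2}{p_1-p_2}.\tag{1.1}$$
Then $p_1^*<p_2^*$. In $W=\dot W^{s_1,p_1}(\mathbb R^N)\cap\dot W^{s_2,p_2}(\mathbb R^N)$ they study
$$\mathcal Au=\lambda|x|^{-b}|u|^{q-2}u\quad\text{in }\mathbb R^N.\tag{1.2}$$

Let $\Gamma_i$ be the closed "critical" segment from $(p_i,s_ip_i)$ to $(p_i^*,0)$. Let $\mathcal H$ be the convex hull of $\Gamma_1\cup\Gamma_2$, and let
$$\mathcal T=\Big\{(q,b):q>1,\ b\ge0,\ \frac N{p_2^*}<\frac{N-b}q<\frac N{p_1^*}\Big\}.$$
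The set $\mathcal T\cup\Gamma_1\cup\Gamma_2$ contains $\mathcal H$. For $(q,b)$ in this set, $W$ embeds in $L^q(|x|^{-b}dx)$, and weak radial solutions solve (1.2) against all test functions in $W$ [PS, Theorem 4.4, Lemma 4.3]. Put
$$J(u)=\frac1q\int|x|^{-b}|u|^q,\qquad \beta=\frac{s_2p_2-s_1p_1}{p_1-p_2},\qquad\sigma=\alpha-N,\qquad\rho=b-N+\beta q .$$
Note that $\beta+s_i=\alpha/p_i$. The Pohožaev identity for (1.2) is
$$\sigma I(u)=\rho\lambda J(u).\tag{1.3}$$

### Previously known results

* Perera and Sportelli [PS, Theorem 2.1] prove (1.3) for $(q,b)\in\mathcal H$ under the condition
$$2b>\max\{q,2\}.\tag{C}$$
Since $b\le s_2q$ on $\mathcal H$, this requires $s_2>1/2$ as well as $b>1$. They ask whether (C) can be removed, in particular for $b=0$. They also ask whether (1.2) has nontrivial solutions for $b=0$ and $q=p_1^*$ or $p_2^*$ [PS, §4.9].
* Ortega [O] proves the identity, with its boundary term, for one operator on a bounded $C^2$ domain. He assumes a bounded solution, a locally Lipschitz nonlinearity, and $s>\frac12-\frac1p$.
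* For one operator on $\mathbb R^N$, Ambrosio [A] assumes $u\in C^{1,1}$, and Anthal and Garain [AG] assume $u\in W^{1,p}$. (An identity was also announced in arXiv:1701.00183. To my knowledge that preprint was withdrawn, and it is not used here.)
* Malhotra, Gupta and Sreenadh [MGS] treat bounded continuous solutions for $-\Delta_m+(-\Delta)^s_p$. They need a Hölder assumption when $m\le sp$, and ask whether it can be removed.

### New results

**Theorem 1.** *Assume (1.1). Let $(q,b)\in\mathcal T\cup\Gamma_1\cup\Gamma_2$ and $\lambda\in\mathbb R$. If*
$$s_2+\frac1{p_2}\ge\frac1{\min\{q,2\}},\tag{1.4}$$
*then every weak solution $u\in W$ of (1.2) satisfies (1.3). In particular, (1.3) holds on all of $\mathcal H$ whenever*
$$s_2\ge\frac12-\frac1{p_2}.\tag{1.5}$$
*Without (1.4), the identity holds for every solution in $BV_{\rm loc}(\mathbb R^N\setminus\{0\})$, for example every radially monotone solution.*

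No symmetry, sign or boundedness is assumed. Condition (1.5) is automatic if $p_2\le2$ or $s_2\ge1/2$. So if (C) holds at even one point of $\mathcal H$, Theorem 1 gives the identity on all of $\mathcal H$.

**Corollary 2.** *Assume (1.1) and (1.5). If $(q,b)\in\Gamma_1\cup\Gamma_2$, then (1.2) has no nontrivial solution in $W$. This includes the equations $\mathcal Au=|u|^{p_i^*-2}u$ for $i=1,2$.*

Theorem 1 follows from a general result, in which $n$ is arbitrary and (1.1) is not assumed. Let $\Omega\subset\mathbb R^N$ be open and let $1<r\le2$. We use the following hypothesis.

**(F$_r$)** $F\in C^1(\Omega\times\mathbb R)$ and $f(x,a)=\partial_aF(x,a)$. For each compact $S\subset\Omega$ there are $C,\ell$ such that, for $x\in S$,
$$|F(x,a)|+|\nabla_xF(x,a)|\le C(1+|a|)^\ell,\qquad |f(x,a)-f(x,a')|\le C(1+|a|+|a'|)^\ell|a-a'|^{r-1}.$$

A *weak solution* of $\mathcal Au=f(x,u)$ in $\Omega$ is a function on $\mathbb R^N$ with $I(u)<\infty$ and $f(x,u)\in L^1_{\rm loc}(\Omega)$ such that $\langle\mathcal Au,v\rangle=\int f(x,u)v$ for all $v\in C_c^\infty(\Omega)$. For a vector field $X$, put
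$$L_i^X(x,y)=\operatorname{div}X(x)+\operatorname{div}X(y)-(N+s_ip_i)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
$$\mathcal D(X)=\sum_i\frac1{p_i}\iint|\delta u|^{p_i}L_i^X\,d\mu_i-\int\big(F(x,u)\operatorname{div}X+X\cdot\nabla_xF(x,u)\big)dx .$$

**Theorem 3.** *Assume (F$_r$), and let $u$ be a weak solution in $\Omega$ with $u\in L^m_{\rm loc}(\Omega)$ for all $m<\infty$. Suppose that some pair $(s,p)=(s_j,p_j)$ satisfies one of the following.*

*(a) $s+\frac1p>\frac1r$.*

*(b) $s+\frac1p=\frac1r$, and either $r=2$ or $f$ is locally Lipschitz in $a$ on $\Omega\times(\mathbb R\setminus\{0\})$.*

*(c) $s+\frac1p\le\frac1r$, and $u\in W^{\nu,1}_{\rm loc}(\Omega)$ for some $\nu\in(0,1)$ with $\nu>1-\frac{(r-1)sp}{p-r}$. Such a $\nu$ exists if $u\in BV_{\rm loc}(\Omega)$.*

*Then $\mathcal D(X)=0$ for all $X\in C_c^\infty(\Omega;\mathbb R^N)$. If moreover $\Omega\supset\mathbb R^N\setminus\{0\}$ and $|F(x,u)|+|x||\nabla_xF(x,u)|\in L^1(\mathbb R^N)$, then*
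$$\sum_i\frac{N-s_ip_i}{p_i}[u]_i^{p_i}=\int\big(NF(x,u)+x\cdot\nabla_xF(x,u)\big)dx.\tag{1.6}$$

The $L^m_{\rm loc}$ hypothesis is automatic when $f$ has at most critical growth (Lemma 6).

The method also gives the Pohožaev inequality on star-shaped sets, with no boundary regularity and including the endpoint excluded in [O].

**Theorem 4.** *Let $\Omega$ be bounded and open, with $\tau\Omega\subset\Omega$ for $0<\tau<1$. Let $f\in C^{0,1}_{\rm loc}(\mathbb R)$ and $F(a)=\int_0^af$. Suppose $s_j\ge\frac12-\frac1{p_j}$ for some $j$. Let $u\in L^\infty(\mathbb R^N)$ have finite energy and vanish off $\Omega$. Assume $\langle\mathcal Au,v\rangle=\int f(u)v$ for all finite-energy $v$ vanishing off $\Omega$. Then*
$$\sum_i\frac{N-s_ip_i}{p_i}[u]_i^{p_i}\le N\int_\Omega F(u)\,dx .$$

Finally, we remove (C) from the existence results of [PS] for *all* parameters. Let $\mathcal M=\{u\in W_{\rm rad}:I(u)=1\}$ and
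$$c_k=\inf\Big\{\sup_M\frac1J:\ M\subset\mathcal M\text{ symmetric},\ \operatorname{ind}M\ge k\Big\},$$
where $\operatorname{ind}$ is the cohomological index of [FR].

**Theorem 5.** *Assume (1.1) and $(q,b)\in\mathcal T$, with $N\ge2$ if $b=0$.*

*(i) If $\rho=\sigma$, then every $c_k$ (called $\lambda_k(q)$ in [PS]) is an eigenvalue of (1.2).*

*(ii) If $\rho\ne\sigma$ and $\lambda>0$, then (1.2) has a sequence of nontrivial radial solutions satisfying (1.3). Their energies $I-\lambda J$ tend to $+\infty$ if $\rho>\sigma$, and to $0$ from below if $\rho<\sigma$.*

In [PS], part (i) requires (C) for $k\ge2$. Part (ii) is proved there for $\rho>\sigma$, under (C) or $q>p_1$. Remark 9 below removes the Hölder assumption of [MGS].

**What is not proved.** When $s_2<\frac12-\frac1{p_2}$, I obtain (1.3) only under the regularity condition (c), and for the solutions of Theorem 5. For arbitrary solutions in that range the question of [PS] remains open.

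**Method.** As in [PS] and [O], we test the equation with a deformation of $u$ and discard a nonnegative convexity defect. Before discarding it, we use it to improve the regularity of $u$, in the spirit of Savaré's method [S, BLN]. At the endpoint this yields an error $O(t)$, whereas $o(t)$ is needed. Lemma 8 closes that gap by a dichotomy, according to whether $\int|u(x)-u(y)|^{p-2}|x-y|^{-N-sp}dy$ is finite or infinite.

## 2. Deformations

Finite energy implies $\int|u|^{p_i}(1+|x|)^{-N-s_ip_i}dx<\infty$, by Fubini's theorem. In particular $u\in L^{p_i}_{\rm loc}(\mathbb R^N)$. By mollification, the weak equation holds for every finite-energy $v$ with compact support in $\Omega$, provided $v\in L^m$ and $f(x,u)\in L^{m'}_{\rm loc}(\Omega)$ for some $1<m<\infty$.

**Convexity.** For $p>1$ let
$$D_p(a,a')=\tfrac1p|a'|^p-\tfrac1p|a|^p-|a|^{p-2}a(a'-a).$$
We use the standard inequality
$$D_p(a,a')\ge c\,(|a|+|a'|)^{p-2}|a'-a|^2.\tag{2.1}$$
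For every $\varepsilon>0$ we also have
$$|a'-a|^p\le\varepsilon|a|^p+C_\varepsilon D_p(a,a').\tag{2.2}$$
By homogeneity it suffices to check (2.2) on the compact set $\{|a'-a|=1,\ \varepsilon|a|^p\le1\}$, where $D_p$ is continuous and positive.

**Averaging** (compare [PS, Lemma 4.10]). For $m,t>0$ let
$$O^m_tv(x)=t^{-N}\int_{B_{2t}(x)}|v(y)-v(x)|^mdy .$$
If $|x'-x|\le t$, compare $v(x)$ and $v(x')$ with $v(y)$ and average over $y\in B_t(x)$. This gives
$$|v(x')-v(x)|^m\le C\big(O_t^mv(x)+O_t^mv(x')\big).\tag{2.3}$$
For each $\xi>0$ we clearly have
$$O_t^mv(x)\le Ct^{\xi}\int_{B_{2t}(x)}\frac{|v(y)-v(x)|^m}{|x-y|^{N+\xi}}dy.\tag{2.4}$$

**The basic identity.** Let $u$ and $F$ be as in Theorem 3, and let $S\subset\Omega$ be compact. Let $Y$ be a smooth vector field supported in $S$, with $\|Y\|_{C^1}$ small depending on $S$. Then $\phi=\mathrm{id}+Y$ is a diffeomorphism of $\mathbb R^N$ with $\phi(S)=S$. Put
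$$u^Y=u\circ\phi,\qquad w^Y=u^Y-u,\qquad \Delta_hu=u(\cdot+h)-u .$$
Integrating (2.3) with $x'=\phi(x)$ gives, for $m\ge1$,
$$\|w^Y\|_m\le C(N,m)\sup_{|h|\le2\|Y\|_\infty}\|\Delta_hu\|_{L^m(S)}.\tag{2.5}$$

Define
$$e(Y)=I(u^Y)-I(u)-\int_S\big(F(x,u^Y)-F(x,u)\big)dx .$$
With $\psi=\phi^{-1}$, a change of variables gives
$$[u^Y]_i^{p_i}=\iint|\delta u|^{p_i}\det D\psi(x)\det D\psi(y)\Big(\frac{|x-y|}{|\psi(x)-\psi(y)|}\Big)^{N+s_ip_i}d\mu_i,$$
$$\int_SF(x,u^Y)\,dx=\int_SF(\psi(x),u(x))\det D\psi(x)\,dx .$$
We have $\|\psi-\mathrm{id}\|_{C^1}\le C\|Y\|_{C^1}$. For $Y=tX$ we have $\psi=\mathrm{id}-tX+O(t^2)$ in $C^1$. Hence, using dominated convergence,
$$|e(Y)|\le C_S\|Y\|_{C^1},\qquad\lim_{t\to0}\frac{e(tX)}t=-\mathcal D(X).\tag{2.6}$$

Testing the equation with $w^Y$ gives
$$e(Y)=P(Y)-Q(Y),\tag{2.7}$$
where
$$P(Y)=\sum_i\iint D_{p_i}(\delta u,\delta u^Y)\,d\mu_i\ge0,\qquad Q(Y)=\int_S\big(F(x,u^Y)-F(x,u)-f(x,u)w^Y\big)dx .$$
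By (F$_r$) and Hölder's inequality,
$$|Q(Y)|\le C\int_S(1+|u|+|u^Y|)^\ell|w^Y|^r\le C_{S,m}\|w^Y\|_m^r\qquad\text{for every }m>r.\tag{2.8}$$

To prove $\mathcal D=0$, it suffices to show that
$$Q(tX)=o(t)\quad\text{as }t\downarrow0,\qquad\text{for every }X\in C_c^\infty(\Omega;\mathbb R^N).\tag{2.9}$$
Indeed, (2.6) and (2.7) then give $\mathcal D(X)\le0$, and we may replace $X$ by $-X$.

We will also use that $v\circ(\mathrm{id}+tX)\to v$ in $L^1$ for $v\in L^1$, which follows from the density of $C_c$. In particular, for every bounded measurable set $E$,
$$|E\setminus(\mathrm{id}+tX)^{-1}(E)|\to0\quad\text{as }t\to0.\tag{2.10}$$

## 3. Higher integrability

The following is a version of the Brezis–Kato argument [BK].

**Lemma 6.** *Let $s_ip_i<N$ for all $i$, and put $p^*=\max_ip_i^*$. Suppose $|f(x,a)|\le C_S(1+|a|^{p^*-1})$ for $x$ in each compact $S\subset\Omega$. Then every weak solution lies in $L^m_{\rm loc}(\Omega)$ for all $m<\infty$.*

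*Proof.* Choose $j$ with $p_j^*=p^*$, and let $\bar p=\max_i p_i<p^*$. By Sobolev's inequality, $u\in L^{p^*}_{\rm loc}$. We show that, for $k>0$,
$$u\in L_{\rm loc}^{\bar p+k}(\Omega)\ \Longrightarrow\ u\in L_{\rm loc}^{(1+k/p_j)p^*}(\Omega).$$
Each application raises the exponent by at least $p^*-\bar p$, so this proves the lemma.

Take a ball $B\Subset\Omega$ and $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$. Set
$$v=u^+,\qquad v_M=\min\{v,M\},\qquad \zeta_i=\eta^{\bar p/p_i},\qquad H_i=v\,v_M^{k/p_i}.$$
The function $\varphi=\eta^{\bar p}v\,v_M^k$ is an admissible test function. All constants below are independent of $M$. Dropping the index $i$, we claim that
$$|\delta u|^{p-2}\delta u\,\delta\varphi\ge c|\delta(\zeta H)|^p-C|\delta\zeta|^p\big(H(x)^p+H(y)^p\big).\tag{3.1}$$

We may assume $d=u(x)-u(y)\ge0$ and $u(x)>0$. If $u(y)\le0$, the left side is at least $(\zeta H)(x)^p=|\delta(\zeta H)|^p$. If $u(y)>0$, put $g=v_M(x)^k$ and $z=\max\{\zeta(x),\zeta(y)\}$. Then
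$$\delta\varphi\ge z^pgd-pz^{p-1}|\delta\zeta|\,g\,v(x),\qquad|\delta(\zeta H)|\le(1+k)g^{1/p}zd+|\delta\zeta|H(x).$$
By Young's inequality, the first bound gives $d^{p-1}\delta\varphi\ge\frac12g(zd)^p-C|\delta\zeta|^pH(x)^p$. The second then gives (3.1).

Integrate (3.1) over $B\times B$ against $\mu_i$. Since $\zeta_i$ is Lipschitz, the negative term is at most $C\int_Bv^{p_i+k}<\infty$ in size. For $x\in\operatorname{supp}\eta$,
$$\int_{B^c}|u(x)-u(y)|^{p_i-1}|x-y|^{-N-s_ip_i}dy\le C\big(1+|u(x)|^{p_i-1}\big).$$
So the pairs outside $B\times B$ contribute at most $C\int_B(1+|u|)^{p_i+k}<\infty$ in size.

Put $Z=\zeta_jH_j$. The equation and Sobolev's inequality on $B$ now give, for any $T>0$,
$$\|Z\|_{p^*}^{p_j}\le C+C\int_Bv^{p^*-p_j}Z^{p_j}\le C_T+C\,\|v1_{\{v>T\}}\|_{L^{p^*}(B)}^{p^*-p_j}\|Z\|_{p^*}^{p_j}.$$
Choose $T$ large, absorb the last term, and let $M\to\infty$. This gives $\zeta_jv^{1+k/p_j}\in L^{p^*}$. The same argument applies to $u^-$. ∎

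## 4. Regularity from the convexity defect

Let $u$ and $F$ be as in Section 2, and let $(s,p)$ be any one of the pairs $(s_j,p_j)$.

**Proposition 7.** *Let $\kappa\ge0$, $0<\theta<p$ and $0<\gamma<1$ satisfy*
$$\gamma\le s+\tfrac1p,\qquad\kappa+\theta\gamma\ge1 .$$
*Suppose that, for every compact $S\subset\Omega$ and all $C^1$-small $Y$ supported in $S$,*
$$|Q(Y)|\le C_S\|Y\|_\infty^\kappa\|w^Y\|_p^\theta.\tag{4.1}$$
*Then $\|w^Y\|_p\le C_S'\|Y\|_\infty^\gamma$ for all such $Y$.*

*Proof.* Fix a ball $B_{R_0}\Subset\Omega$ with $R_0\le1$. For concentric balls put
$$\omega_R(t)=\sup_{|h|\le t}\|\Delta_hu\|_{L^p(B_R)} .$$
This is bounded for $R\le R_0$ and $t\le1$.

*Step 1: a recursion.* Let $0<R<R'<R_0$ and $d=R'-R$. Let $|h|\le t\le c_0d$, where $c_0\le1/6$ is a small constant. Choose $\eta\in C_c^\infty(B_{R'})$ with $0\le\eta\le1$, $\eta=1$ on $B_{R+d/2}$ and $|\nabla\eta|\le4/d$. Take $Y=\eta h$. Then $\|Y\|_{C^1}\le5t/d$, and $w:=w^Y$ equals $\Delta_hu$ on $B_{R+d/2}$. By (2.5)–(2.7) and (4.1),
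$$P(Y)\le C\big(t/d+t^\kappa\omega_{R'}(2t)^\theta\big).$$

Apply (2.3) to $w$ with $x'=x+h$. Then apply (2.2) with $a=\delta u$ and $a'=\delta u^Y$. For any $\varepsilon'>0$ we obtain
$$\|\Delta_h\Delta_hu\|^p_{L^p(B_R)}\le Ct^{-N}\int_{B_{R+t}}\int_{B_{2t}(x)}|\delta w|^p\,dy\,dx\le C\varepsilon'\omega_{R'}(2t)^p+C_{\varepsilon'}t^{sp}P(Y).$$
Since $2\Delta_hu=\Delta_{2h}u-\Delta_h\Delta_hu$, it follows that for any $\varepsilon>0$,
$$\omega_R(t)\le\frac{1+\varepsilon}2\,\omega_{R'}(2t)+C_\varepsilon\Big(t^{s+1/p}d^{-1/p}+t^{s+\kappa/p}\omega_{R'}(2t)^{\theta/p}\Big).$$

By Young's inequality,
$$C_\varepsilon t^{s+\kappa/p}\omega_{R'}(2t)^{\theta/p}\le\tfrac\varepsilon2\,\omega_{R'}(2t)+C'_\varepsilon t^{(sp+\kappa)/(p-\theta)}.$$
The last exponent is at least $\gamma$, because $\gamma p\le sp+1\le sp+\kappa+\theta\gamma$. Therefore
$$\omega_R(t)\le\big(\tfrac12+\varepsilon\big)\omega_{R'}(2t)+C_\varepsilon t^\gamma/d\qquad\text{for }t\le c_0d.\tag{4.2}$$

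*Step 2: absorption.* Since $\gamma<1$, we can fix $\varepsilon\in(0,1)$ so that $c_1:=2^\gamma(\frac12+\varepsilon)/(1-\varepsilon)<1$. For $0<\tau<1$ let
$$K_\tau=\sup\big\{(R_0-R)\,t^{-\gamma}\omega_R(t):0<R<R_0,\ \tau\le t\le1\big\}<\infty .$$
Given $R$ and $t$, take $d=\varepsilon(R_0-R)$, so that $R_0-R'=(1-\varepsilon)(R_0-R)$.

If $t\le c_0d$, then (4.2) gives $(R_0-R)t^{-\gamma}\omega_R(t)\le c_1K_\tau+C$. If $t>c_0d$, the same quantity is at most $t^{1-\gamma}\omega_R(t)/(c_0\varepsilon)\le C$. Hence $K_\tau\le C/(1-c_1)$, independently of $\tau$.

Thus $\omega_{R_0/2}(t)\le Ct^\gamma$ for $0<t\le1$. Cover $S$ by finitely many such balls $B_{R_0/2}$ and use (2.5). ∎

## 5. The endpoint

**Lemma 8.** *Let $p>2$, $s=\frac12-\frac1p$, $u\in L^p_{\rm loc}(\mathbb R^N)$ and $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$. Put $\phi_t=\mathrm{id}+tX$ and $w_t=u\circ\phi_t-u$. Suppose that, for small $t>0$,*
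$$\|w_t\|_p^2+\iint\frac{|\delta u|^{p-2}|\delta w_t|^2}{|x-y|^{N+sp}}\,dx\,dy\le Ct.\tag{5.1}$$
*Then $\|w_t\|_m^2=o(t)$ for every $1\le m<p$.*

*Proof.* After rescaling $t$ we may assume $|X|\le1$. The functions $V_t=t^{-1/2}w_t$ are supported in $S=\operatorname{supp}X$ and bounded in $L^p$. So it suffices to prove that $V_t\to0$ in measure.

Let $B$ be a ball containing the $1$-neighbourhood of $S$, and put
$$k(x,y)=\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{N+sp}},\qquad G=\Big\{x\in S:\int_Bk(x,y)\,dy<\infty\Big\}.$$

*Convergence on $G$.* Let $g_t(x)=\int_{B_{2t}(x)}k(x,y)\,dy$. On $G$ we have $g_t\downarrow0$ as $t\downarrow0$. Use (2.3) and (2.4) with $m=p-2$ and $\xi=sp$. Since $sp=(p-2)/2$, the powers of $t$ cancel:
$$|V_t(x)|^{p-2}\le C\big(g_t(x)+g_t(\phi_t(x))\big).$$
Fix $\varepsilon>0$ and let $G_\tau=\{x\in G:g_\tau(x)\le\varepsilon\}$. For $t\le\tau$ we have $|V_t|^{p-2}\le2C\varepsilon$ on $G_\tau\cap\phi_t^{-1}(G_\tau)$. By (2.10),
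$$\limsup_{t\downarrow0}\big|\{x\in G:|V_t|^{p-2}>2C\varepsilon\}\big|\le|G\setminus G_\tau| .$$
The right side tends to $0$ as $\tau\downarrow0$.

*Convergence on $S\setminus G$.* For $\zeta\in C_c^\infty(\mathbb R^N)$,
$$\int w_t\zeta=\int_Su\,\big((\zeta\circ\phi_t^{-1})\det D\phi_t^{-1}-\zeta\big)=O(t).$$
Hence $V_t\rightharpoonup0$ in $L^2(B)$.

Let $k_M=\min\{k,M\}$ and $h_M(x)=\int_Bk_M(x,y)\,dy$. Since $k_M$ is symmetric,
$$2\int_Bh_MV_t^2=\iint_{B\times B}k_M|\delta V_t|^2+2\iint_{B\times B}k_M(x,y)V_t(x)V_t(y).$$
By (5.1), the first term on the right is at most $C$, independently of $M$. The second tends to $0$ as $t\downarrow0$, because the bounded kernel $k_M$ defines a compact operator on $L^2(B)$. So for all $\varepsilon,L,M>0$,
$$\limsup_{t\downarrow0}\big|\{x\in S\setminus G:|V_t|>\varepsilon\}\big|\le\big|\{x\in S\setminus G:h_M\le L\}\big|+\frac C{L\varepsilon^2}.$$
On $S\setminus G$ we have $h_M\uparrow\infty$. Let $M\to\infty$, and then $L\to\infty$. ∎

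## 6. Proofs of the identities

### Proof of Theorem 3

We verify (2.9). Write $w_t=w^{tX}$ and $S=\operatorname{supp}X$.

We may assume $r<p$. This is automatic in cases (b) and (c). In case (a), replace $r$ by a number slightly below $\min\{r,p\}$; both (F$_r$) and (a) are preserved. By (2.8), condition (4.1) then holds with $\kappa=0$ and $\theta=r$.

*Case (a).* Choose $\gamma\in(1/r,1)$ with $\gamma\le s+1/p$. Proposition 7 and (2.8) give $|Q(tX)|\le Ct^{r\gamma}=o(t)$.

*Case (b).* Apply Proposition 7 with $\gamma=1/r$. Together with (2.6)–(2.8), it gives
$$\|w_t\|_p^r\le Ct,\qquad P(tX)\le Ct .$$

If $r=2$, then $p>2$ and (5.1) follows from (2.1). Lemma 8 and (2.8), with $2<m<p$, give $Q(tX)=o(t)$.

If $r<2$, write the integrand of $Q(tX)$ as $\Theta_t|w_t|^r$, with $\Theta_t=0$ where $w_t=0$. By (F$_r$), the family $\Theta_t$ is bounded in every $L^m(S)$. It also tends to $0$ in measure, for two reasons.

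* Where $\varepsilon\le|u|\le1/\varepsilon$ and $|w_t|\le\varepsilon/2$, the Lipschitz hypothesis gives $|\Theta_t|\le C_\varepsilon|w_t|^{2-r}$. Since $w_t\to0$ in measure, this handles $\{u\ne0\}$.
* On $Z=S\cap\{u=0\}$, we have $\Theta_t=0$ outside $Z\setminus(\mathrm{id}+tX)^{-1}(Z)$. The measure of that set tends to $0$ by (2.10).

Thus $|Q(tX)|\le\|\Theta_t\|_{L^{p/(p-r)}(S)}\|w_t\|_p^r=o(t)$.

*Case (c).* By (2.3) and (2.4) with $m=1$ and $\xi=\nu$, we have $\|w^Y\|_1\le C\|Y\|_\infty^\nu$. Let $\theta_0=(r-1)p/(p-1)$, which is less than $r$. For $\theta\in(\theta_0,r)$, define $m$ by $r/m=r-\theta+\theta/p$. Then $m>r$ and
$$\|w^Y\|_m^r\le\|w^Y\|_1^{r-\theta}\|w^Y\|_p^\theta .$$
So (2.8) gives (4.1) with $\kappa=\nu(r-\theta)$.

Take $\gamma=s+1/p<1$. As $\theta\downarrow\theta_0$,
$$\kappa+\theta\gamma\to\frac{\nu(p-r)+(r-1)(sp+1)}{p-1}>1,$$
by the hypothesis on $\nu$. Fix $\theta$ with $\kappa+\theta\gamma>1$. Proposition 7 gives $|Q(tX)|\le Ct^{\kappa+\theta\gamma}=o(t)$.

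This proves $\mathcal D=0$ in all three cases.

*The global identity.* Take $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $0$, and put $X_k(x)=(\chi(x/k)-\chi(kx))\,x$. These fields have compact support in $\mathbb R^N\setminus\{0\}$. They satisfy $|DX_k|\le C$ and $|X_k|\le C|x|$, so the functions $L_i^{X_k}$ are uniformly bounded. Near each nonzero point, $X_k(x)=x$ for large $k$. Hence $L_i^{X_k}\to N-s_ip_i$ almost everywhere. Dominated convergence in $\mathcal D(X_k)=0$ gives (1.6). ∎

### Proof of Theorem 1

On $\Omega=\mathbb R^N\setminus\{0\}$, the function $F(x,a)=\frac\lambda q|x|^{-b}|a|^q$ satisfies (F$_r$) with $r=\min\{q,2\}$. Its derivative $f$ is locally Lipschitz for $a\neq0$. Since $q\le p_2^*$, Lemma 6 applies.

Under (1.4), case (a) or (b) of Theorem 3 holds for $(s_2,p_2)$. If (1.4) fails and $u\in BV_{\rm loc}(\Omega)$, case (c) holds. Identity (1.6), and the equation tested with $u$, give
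$$\sum_i\frac N{p_i^*}[u]_i^{p_i}=(N-b)\lambda J(u),\qquad\sum_i[u]_i^{p_i}=q\lambda J(u).\tag{6.1}$$
Subtract the first equation from $\beta$ times the second. Since $\beta-N/p_i^*=\sigma/p_i$, the result is (1.3).

On $\mathcal H$ we have $q\ge p_2$, hence $s_2+1/p_2>1/q$. So (1.4) reduces there to (1.5). ∎

### Proof of Corollary 2

On $\Gamma_j$ we have $(N-b)/q=N/p_j^*$. Then (6.1) gives $(1/p_i^*-1/p_j^*)[u]_i^{p_i}=0$ for $i\ne j$. Since $p_1^*\ne p_2^*$, it follows that $u=0$. ∎

### Proof of Theorem 4

For $0<t\le1$ let $u_t(x)=u(e^tx)$ and $w_t=u_t-u$. Both vanish off $\Omega$. Testing with $w_t$ gives, as in (2.7),
$$\sum_i\frac{e^{(s_ip_i-N)t}-1}{p_i}[u]_i^{p_i}-(e^{-Nt}-1)\int F(u)=P_t-Q_t,\tag{6.2}$$
where $P_t=\sum_i\iint D_{p_i}(\delta u,\delta u_t)\,d\mu_i\ge0$ and $|Q_t|\le C\|w_t\|_2^2$. It suffices to prove $\|w_t\|_2^2=o(t)$. We can then divide (6.2) by $t$ and let $t\downarrow0$.

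If $p_j>2$, let $(s,p)=(s_j,p_j)$. Otherwise choose $p>2$ with $(1+s_jp_j)/p>1/2$, and put $s=s_jp_j/p$. In both cases, (2.1) and the boundedness of $u$ give
$$\iint\frac{|\delta w_t|^p}{|x-y|^{N+sp}}\,dx\,dy\le CP_t\le C\big(t+\omega(t)^2\big),\qquad\text{where }\omega(t):=\|w_t\|_p .$$

On $\Omega$ we have $|e^tx-x|\le Ct$. So (2.3) and (2.4) yield
$$\|w_t(e^t\cdot)-w_t\|_p\le Ct^s\big(t+\omega(t)^2\big)^{1/p}.$$
Also $2w_t=w_{2t}-(w_t(e^t\cdot)-w_t)$. Let $\frac12\le\gamma<1$ with $\gamma\le s+1/p$; then $\gamma\le sp/(p-2)$. Young's inequality gives
$$\omega(t)\le\big(\tfrac12+\varepsilon\big)\omega(2t)+C_\varepsilon t^\gamma\qquad(0<t\le\tfrac12).$$
Choose $\varepsilon$ with $2^\gamma(\frac12+\varepsilon)<1$. Dyadic iteration gives $\omega(t)\le Ct^\gamma$.

If $s+1/p>1/2$, take $\gamma>1/2$ and we are done. Otherwise $(s,p)=(s_j,p_j)$, $s=\frac12-\frac1p$, and $\omega(t)^2+P_t\le Ct$. Let $X(x)=\chi(x)x$, where $0\le\chi\in C_c^\infty$ equals $1$ on a ball about $0$ containing $\Omega$. Then $u_t=u\circ(\mathrm{id}+(e^t-1)X)$. By (2.1), Lemma 8 applies and gives $\|w_t\|_2^2=o(t)$. ∎

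**Remark 9 (a local term).** Let $m>1$, $f\in C(\mathbb R)$ and $F(a)=\int_0^af$. Let $u$ be a locally bounded weak solution of $-\Delta_mu+\mathcal Au=f(u)$ in $\mathbb R^N$, with $\nabla u\in L^m$, $I(u)<\infty$ and $F(u)\in L^1$. Then (1.6) holds with $\frac{N-m}m\int|\nabla u|^m$ added on the left.

To see this, add the convex functional $\frac1m\int|\nabla u|^m$ to $I$. Then (2.6), (2.7) and $P\ge0$ remain valid, and $\mathcal D(X)$ acquires the term
$$\int\Big(\frac1m|\nabla u|^m\operatorname{div}X-|\nabla u|^{m-2}\nabla u\cdot DX\,\nabla u\Big).$$
By (2.5), $\|w_t\|_m\le Ct$. Let $\varpi$ be a bounded modulus of continuity of $f$ on an interval containing the values of $u$ on $\operatorname{supp}X$. Then
$$|Q(tX)|\le\|w_t\|_m\,\|\varpi(|w_t|)\|_{m'}=o(t).$$
This is (2.9), and the fields $X_k$ finish the proof. So the assumptions of continuity, Hölder continuity and $f(u)\in L^{m'}$ in the identity of [MGS] are unnecessary.

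## 7. Proof of Theorem 5

We use a scale-invariant quotient whose critical points satisfy (1.3) automatically. The idea of building the scaling into a minimax argument goes back to Jeanjean [J].

Let $T_\tau u(x)=\tau^\beta u(\tau x)$. Then $I(T_\tau u)=\tau^\sigma I(u)$ and $J(T_\tau u)=\tau^\rho J(u)$. On $\mathcal T$ we have $\rho>q\sigma/p_1>0$.

We use three facts from [PS, Propositions 4.1, 4.2 and Theorem 4.4], none of which involves (C):

* The map $(\tau,u)\mapsto T_\tau u$ is continuous on $(0,\infty)\times W_{\rm rad}$.
* If $u_l\rightharpoonup u$ and $I'(u_l)(u_l-u)\to0$, then $u_l\to u$.
* Under the hypotheses of Theorem 5, $W_{\rm rad}$ embeds compactly in $L^q(|x|^{-b}dx)$.

The index is monotone under odd continuous maps, equals $k$ on $S^{k-1}$, and is finite on compact symmetric sets not containing $0$ [FR].

On $W_{\rm rad}\setminus\{0\}$ define
$$R(u)=\frac{I(u)^{\rho/\sigma}}{J(u)},\qquad\pi(u)=T_{I(u)^{-1/\sigma}}u .$$
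The map $\pi$ is odd and continuous, takes values in $\mathcal M$, and preserves $R$. On $\mathcal M$ we have $R=1/J$. Moreover
$$R'=\frac{\rho R}{\sigma I}\,(I'-\Lambda J'),\qquad\Lambda=\frac{\sigma I}{\rho J}.\tag{7.1}$$

*Step 1: $0<c_k<\infty$ and $c_k\to\infty$.* Since $J$ is bounded on $\mathcal M$, we have $c_1>0$. Applying $\pi$ to the unit sphere of a $k$-dimensional subspace shows $c_k<\infty$. For each $c>0$, the set $\mathcal M\cap\{R\le c\}$ embeds in a compact symmetric subset of $L^q(|x|^{-b}dx)\setminus\{0\}$. It therefore has finite index, so $c_k\to\infty$.

*Step 2: $c=c_k$ is a critical value of $R$.* Suppose it is not, and let $\Sigma=\{\frac12\le I\le2\}$.

There is no sequence $u_l\in\Sigma$ with $R(u_l)\to c$ and $R'(u_l)\to0$. Indeed, along such a sequence $\Lambda(u_l)$ is bounded, and a subsequence converges weakly to some $u$. The compact embedding and (7.1) give $I'(u_l)(u_l-u)\to0$. Then $u_l\to u$, and $u$ is a critical point at level $c$.

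Since $I$ is Lipschitz on bounded sets, $\Sigma$ contains the closed $2d$-neighbourhood of $\mathcal M$ for some $d>0$. For small $\varepsilon>0$ we therefore have $\|R'\|\ge8\varepsilon/d$ at all points of this neighbourhood where $|R-c|\le2\varepsilon$.

Apply the equivariant quantitative deformation lemma [W, Lemmas 2.3 and 3.1] to the even $C^1$ functional $\chi(I)R$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[\frac14,\infty)$. It gives an odd continuous map $\eta$ with $\|\eta(u)-u\|\le d$ and
$$R\circ\eta\le c-\varepsilon\quad\text{on }\mathcal M\cap\{R\le c+\varepsilon\}.$$
Choose a symmetric $M\subset\mathcal M$ with $\operatorname{ind}M\ge k$ and $\sup_MR\le c+\varepsilon$. Then $\pi(\eta(M))\subset\mathcal M$ has index at least $k$, and $R\le c-\varepsilon$ on it. This contradicts the definition of $c_k$.

*Step 3: rescaling.* Each $T_\tau$ is a linear isomorphism preserving $R$. So there is a critical point $v_k\in\mathcal M$ of $R$ at level $c_k$. By (7.1),
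$$I'(v_k)=\Lambda_kJ'(v_k),\qquad\Lambda_k=\sigma c_k/\rho .$$
If $\rho=\sigma$, this proves (i).

If $\rho\ne\sigma$, put $u_k=T_\tau v_k$ with $\tau^{\rho-\sigma}=\Lambda_k/\lambda$. Then $I'(u_k)=\lambda J'(u_k)$ and $\sigma I(u_k)=\rho\lambda J(u_k)$. The energy is
$$I(u_k)-\lambda J(u_k)=\Big(1-\frac\sigma\rho\Big)\Big(\frac{\Lambda_k}\lambda\Big)^{\sigma/(\rho-\sigma)} .$$
Since $\Lambda_k\to\infty$, this proves (ii). ∎
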